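# A short proof that $p$-toral fixed points determine Bredon homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arone, Dwyer and Lesh showed that, for suitable Mackey coefficients, the Bredon (co)homology of a space with a compact Lie group action is determined by its $p$-toral fixed points. They applied this to the complex $\mathcal L_n$ of orthogonal decompositions of $\mathbb C^n$. We derive both theorems from one short vanishing lemma, without computing any fixed-point space of $\mathcal L_n$. The original proof uses its transfer hypothesis for certain subgroups as well as for the whole group. We show that this cannot be omitted: as printed, both theorems have counterexamples. For $p$-local coefficients, the hypothesis we use is necessary and sufficient for the approximation theorem.

## 1. Introduction

Fix a prime $p$. Groups are compact Lie groups and subgroups are closed. A group is *$p$-toral* if its identity component is a torus and its component group is a $p$-group. Write $P_K$ for a maximal $p$-toral subgroup of $K$, and put $P=P_G$.

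A *coMackey functor* for $G$ is an additive functor from the stable orbit category of $G$ to abelian groups. A *Mackey functor* is a contravariant one. They are coefficients for Bredon homology and cohomology, respectively. Graded coefficients are treated degree by degree. A $G$-map is an *$M$-equivalence* if it induces an isomorphism in Bredon (co)homology with coefficients in $M$.

For $K\le G$, consider the stable $K$-map
$$e_K\colon S^0\xrightarrow{\ \mathrm{tr}\ }\Sigma^\infty (K/P_K)_+\longrightarrow S^0 .$$
By smash product it acts on the restriction $M|_K$, whose values are $M|_K(K/H)=M(G/H)$. The *transfer condition* of [ADL, Definition 4.7], applied to $M|_K$, reads as follows.

> $\mathrm{Tr}(K)$: the map $e_K$ acts invertibly on $M(G/H)$ for every $H\le K$.

Call $M$ **admissible** if $\mathrm{Tr}(K)$ holds for $K=G$ and for every $K\le P$.

**Theorem A.** *Let $R$ be $\mathbb Z$ or $\mathbb Z_{(p)}$, and let $M$ be an admissible (co)Mackey functor with values in $R$-modules. Let $f\colon X\to Y$ be a map of $G$-CW complexes. If $f^Q$ is an $R$-homology isomorphism for every $p$-toral $Q\le G$, then $f$ is an $M$-equivalence.*

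A *$p$-toral approximation* is a $G$-map $X'\to X$ that is an equivalence on all $p$-toral fixed sets, where $X'$ has only $p$-toral isotropy groups. So the case $R=\mathbb Z$ contains the approximation theorem [ADL, Theorem 5.1]. The case $R=\mathbb Z_{(p)}$ contains [ADL, Proposition 5.2], because a mod $p$ homology isomorphism between spaces of finite homological type is a $\mathbb Z_{(p)}$-homology isomorphism.

**Theorem B.** *Let $M$ be admissible with $p$-local values. If a $G$-map between finite $G$-CW complexes is a nonequivariant mod $p$ homology isomorphism, then it is an $M$-equivalence.*

Let $\mathcal L_n$ denote the topological poset of proper orthogonal decompositions of $\mathbb C^n$, and also its realization. Let $\Gamma_k\le U(p^k)$ be the irreducible extension of the scalars by $\mathbb F_p^{2k}$. Let $T_k$ be the Tits building of nonzero isotropic subspaces of the symplectic space $\Gamma_k/S^1$. Orthogonal complement identifies it with the complex of proper coisotropic subspaces. Write $X^\diamond$ for unreduced suspension. The following is the principal result of [ADL], their Theorem 6.7.

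**Theorem C.** *Let $M$ be an admissible (co)Mackey functor for $U(n)$ with $p$-local values.*

1. *If $n$ is not a power of $p$, then $\mathcal L_n\to *$ is an $M$-equivalence.*
2. *If $n=p^k$, there is an $M$-equivalence $U(n)_+\wedge_{N(\Gamma_k)}T_k^\diamond\to\mathcal L_n^\diamond$.*

### The hypothesis

The statements in [ADL] assume only $\mathrm{Tr}(G)$. **Read literally, they are false.** Section 5 gives counterexamples to the approximation theorem for $G=S^1$, and to both parts of Theorem C for $n=2$.

The gap is in the last step of the proof of their Theorem 5.1. That step applies their Proposition 4.3 to an arbitrary proper subgroup $K$ of a $p$-toral group, which requires $\mathrm{Tr}(K)$. Admissibility is thus the hypothesis that the original proof uses. Moreover:

- For finite $G$ it is equivalent to $\mathrm{Tr}(G)$, since $e_K=1$ when $K$ is a $p$-group.
- It holds for the Borel (co)Mackey functors of $p$-local spectra, since $e_K$ has nonequivariant degree prime to $p$. So the applications to those functors in [ADL] are unaffected.
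- For $p$-local $M$ it is equivalent to the conclusion of the approximation theorem (Proposition 5), so there it cannot be weakened.

### Previous work and what is new

The only earlier proof I know is that of [ADL]. It builds approximations as enriched homotopy coends and proves a comparison lemma by a bar construction. It then combines an induction with reductions to $P$, to orbits, and to a point. Theorem C follows by a case analysis resting on three other papers:

- the classification of the $p$-toral subgroups with noncontractible fixed set on $\mathcal L_n$ [BJLSW];
- the computation of the $\Gamma_k$-fixed set [AL];
- Arone's theorem that the maps in Theorem C are nonequivariant mod $p$ homology isomorphisms [Ar].

Here one minimal-counterexample argument, Lemma 1, replaces the approximation machinery and gives both general results at once. Theorem B, which is not stated in [ADL], replaces the case analysis, [BJLSW] and [AL]. If Arone's theorem is granted, as it is in [ADL], **the whole proof is Section 3**. Section 4 derives Arone's theorem from the same lemma, so we assume no result about $\mathcal L_n$. The counterexamples and the converse in Section 5 also appear to be new.

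The ingredients are classical. The transfer, induction over subgroups and Smith theory all occur in [ADL], and isotropy separation is standard [LMS]. Section 4 uses Quillen's poset contractions [Q2] and the methods of Webb [W] and Dwyer [D]. Its comparison of decompositions with $p$-subgroups is in the spirit of [AD] and [Ar].

## 2. Standard facts

**(a)** Bredon (co)homology is computed by cellular (co)chains. With (co)Mackey coefficients it is natural for stable maps, and on orbits it is the functor $M$ concentrated in degree zero [M, I.4 and XIII.4]. Write $h_K$ for the reduced theory on based $K$-complexes with coefficients in $M|_K$. Then $h_K(K/L_+\wedge Y)\cong h_L(Y)$. Restrictions and products of equivariant CW complexes have equivariant CW homotopy types, and we use this without comment.

**(b)** The maximal $p$-toral subgroups of $K$ are conjugate, and $\chi(K/P_K)$ is prime to $p$ [JMO, Appendix].

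**(c)** By tom Dieck's description of the Burnside ring, a stable $K$-map $S^0\to S^0$ is determined by its degrees on the fixed points of all $L\le K$. These degrees take finitely many values. For $K$ of order $p$, the two degrees are congruent mod $p$. The degree of $e_K$ at $L$ is
$$d_K(L)=\chi\big((K/P_K)^L\big).$$
See [LMS, Chapter V].

**(d)** (Smith.) If a finite $p$-group acts on a compact, finite-dimensional, mod $p$ acyclic space, then the fixed set is mod $p$ acyclic [B, III.7]. This is a statement in Čech cohomology. We apply it only when both spaces are compact ENRs, for which Čech and singular cohomology agree.

## 3. The proof

**Lemma 1.** *Let $M$ and $R$ be as in Theorem A, and let $C$ be a based $G$-CW complex. Suppose that for each $p$-toral $Q\le G$, either $\widetilde H_*(C^Q;R)=0$ or $M|_Q=0$. Then $h_G(C)=0$.*

*Proof.* Suppose not. Closed subgroups satisfy the descending chain condition. So among $G$ and the subgroups of $P$ there is a minimal $K$ with $h_K(C)\ne0$.

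The map $e_K$ induces an endomorphism of the theory $h_K$. By $\mathrm{Tr}(K)$ it is invertible on orbits, and hence on all $K$-complexes. On $h_K(C)$ it factors through $h_{P_K}(C)$, which is therefore nonzero. Minimality gives $K=P_K$. Thus $K$ is a $p$-toral subgroup of $P$, and $h_L(C)=0$ for all $L<K$. Since $M|_K\neq0$, the space $C^K$ is $R$-acyclic.

Let $E\mathcal F$ be the universal space for the family of proper subgroups of $K$. Its $K$-fixed set is empty and its other fixed sets are contractible. Let $\widetilde E$ be the cofiber of $E\mathcal F_+\to S^0$, and consider
$$C\longrightarrow \widetilde E\wedge C\longleftarrow \widetilde E\wedge C^K .$$
The first map is an $h_K$-isomorphism, because $E\mathcal F_+\wedge C$ is built from suspensions of the spaces $K/L_+\wedge C$ with $L<K$. The second map is an equivalence on every fixed set. Hence $h_K(C)\cong h_K(\widetilde E\wedge C^K)$.

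Let $D$ be the reduced cellular $R$-chain complex of a CW model of $C^K$. It is free, acyclic and bounded below, so it is contractible. As $K$ acts trivially on $C^K$, the cellular complex computing $h_K(\widetilde E\wedge C^K)$ is
$$D\otimes_R\widetilde C_*(\widetilde E;M|_K)\qquad\text{or}\qquad \operatorname{Hom}_R\big(D,\widetilde C^*(\widetilde E;M|_K)\big).$$
This is contractible too. So $h_K(C)=0$, a contradiction. ∎

**Proof of Theorem A.** Apply Lemma 1 to the mapping cone of $f_+\colon X_+\to Y_+$. ∎

**Proof of Theorem B.** After cellular approximation, the mapping cone $C$ is a finite, mod $p$ acyclic $G$-complex. Each fixed set $C^L$ is built from finitely many pieces $(G/H)^L\times D^i$, where $(G/H)^L$ is a closed manifold. It is therefore a compact ENR and has finitely generated homology.

Let $Q$ be $p$-toral with identity component $S$, and put $S_r=\{s\in S:s^{p^r}=1\}$. The union of these finite $p$-groups is dense in $S$. For each of the finitely many orbit types of $C$, the descending chain of closed submanifolds $(G/H)^{S_r}$ stabilizes. So for large $r$ we have $C^S=C^{S_r}$, and
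$$C^Q=(C^{S_r})^{Q/S}.$$
Two applications of (d) show that $C^Q$ is mod $p$ acyclic. By finite generation it is $\mathbb Z_{(p)}$-acyclic. Apply Lemma 1. ∎

**Proof of Theorem C.** All the spaces involved are finite $U(n)$-complexes. Apply Theorem B to the maps in the following theorem. ∎

**Theorem 2** (Arone [Ar]). *If $n$ is not a power of $p$, then $\mathcal L_n\to *$ is a mod $p$ homology isomorphism. If $n=p^k$, there is a $U(n)$-map $U(n)_+\wedge_{N(\Gamma_k)}T_k^\diamond\to\mathcal L_n^\diamond$ that is a mod $p$ homology isomorphism.*

## 4. Arone's theorem from the same lemma

We use $G$-posets with closed stabilizers and finitely many orbits of chains. The realization of such a poset is a finite $G$-complex, with one cell $G/G_\sigma\times\Delta^i$ for each orbit of chains $\sigma$. Equivariant order-preserving maps realize to continuous maps, and comparable ones realize to homotopic maps. If a subposet satisfies the same conditions for a subgroup of $G$, its realization has the subspace topology, by compactness.

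Let $\mathcal A(G)$ be the poset of nontrivial elementary abelian $p$-subgroups of $G$. These form finitely many conjugacy classes [Q1, Lemma 6.3], and each has finitely many subgroups. So $\mathcal A(G)$ is a poset of the above kind.

The next statement also follows from a theorem of Słomińska [S]. We deduce it from Lemma 1.

**Lemma 3.** *If $G$ is connected and nontrivial, then $|\mathcal A(G)|$ is mod $p$ acyclic.*

*Proof.* Put $C=|\mathcal A(G)|^\diamond$, and let $Q\ne1$ be $p$-toral. If $Q$ normalizes $E\in\mathcal A(G)$, it acts on $E$ through the finite $p$-group $\pi_0Q$. So the fixed subgroup $E^Q$ is nontrivial. The group $Z$ of central elements of $Q$ of order dividing $p$ is also nontrivial. For infinite $Q$, this follows by taking for $E$ the elements of order dividing $p$ in the identity component.

The inequalities
$$E\ \ge\ E^Q\ \le\ E^QZ\ \ge\ Z$$
contract $|\mathcal A(G)|^Q$. These maps are continuous because they are $N_G(Q)$-equivariant and each $(G/H)^Q$ is a finite union of $N_G(Q)$-orbits [B, II.5.7]. Thus $C^Q$ is contractible.

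Borel homology defines coMackey functors $B_j(G/H)=H_j(BH;\mathbb F_p)$. They are admissible, since each $e_K$ is a nonequivariant mod $p$ equivalence by (b) and (c). For $j>0$ we have $B_j(G/1)=0$, so Lemma 1 gives $\widetilde H^G_*(C;B_j)=0$.

For $j=0$, define $B'(G/H)$ to be $B_0(G/H)=\mathbb F_p$ if $H$ has an element of order $p$, and $0$ otherwise. We check that $B'$ is a subfunctor of $B_0$. A stable map $G/H_+\to G/L_+$ acts on $B_0$ by the degree of the stable $H$-map
$$S^0\to G/H_+\to G/L_+\to S^0,$$
where the first arrow picks out the identity coset. Suppose $A\le H$ has order $p$ and $L$ has no element of order $p$. Then $(G/L)^A=\emptyset$, so the composite has degree zero on $A$-fixed points. By (c), its degree is divisible by $p$, as required.

The functor $B'$ is admissible and vanishes on $G/1$, so Lemma 1 applies to it. Every isotropy group of $C$ has an element of order $p$, since the stabilizer of a chain contains the members of that chain. Hence $\widetilde H^G_*(C;B_0)=\widetilde H^G_*(C;B')=0$.

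The skeletal spectral sequence
$$\widetilde H^G_i(C;B_j)\ \Longrightarrow\ \widetilde H_{i+j}(EG_+\wedge_GC;\mathbb F_p)$$
now shows that its target is zero. Since $BG$ is simply connected, a lowest nonzero group $\widetilde H_i(C;\mathbb F_p)$ would survive to that target in the Serre spectral sequence. So there is no such group. ∎

**Proof of Theorem 2.** For $n=1$ both spaces are $S^0$. Let $n\ge2$, and put $G=PU(n)$ and $\mathcal A=\mathcal A(G)$. On each $E\in\mathcal A$, the commutator of lifts to $U(n)$ defines an alternating form with values in the $p$-th roots of unity. Let $\mathcal I\subseteq\mathcal A$ consist of the *isotropic* subgroups, those on which the form is trivial. Let $\mathcal I(E)$ be the finite poset of nontrivial isotropic subgroups of $E$.

*Step 1: $|\mathcal I|$ is $G$-equivalent to $\mathcal L_n$.* Order $\mathcal L_n$ so that finer decompositions are larger. For $E\in\mathcal I$, let $\lambda(E)$ be the joint eigenspace decomposition of its abelian preimage in $U(n)$. For a decomposition $\mu$, let $\epsilon(\mu)\in\mathcal I$ be the image in $G$ of the matrices that act on each component of $\mu$ by a $p$-th root of unity.

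Both maps are equivariant and order-preserving, and $\lambda\epsilon=\mathrm{id}$. Also $E\le\epsilon\lambda(E)$, because each element of $E$ has a lift whose $p$-th power is $1$. So $\lambda$ is a $G$-homotopy equivalence.

*Step 2: nondegenerate subgroups.* Suppose the form on $E$ is nondegenerate, with $|E|=p^{2j}$. Lift a symplectic basis to unitary matrices of order $p$. These satisfy the relations of the clock and shift matrices on $(\mathbb C^p)^{\otimes j}$, which present the full matrix algebra. Hence there is a unitary identification
$$\mathbb C^n=\mathbb C^{p^j}\otimes\mathbb C^m$$
under which the preimage of $E$ is $\Gamma_j\otimes1$. This is the finite Stone–von Neumann theorem. The centralizer of this preimage is $1\otimes U(m)$.

Every $F>E$ in $\mathcal A$ splits as $E\times E^\perp$, where $E^\perp=F\cap PU(m)$. So $D\mapsto E\times D$ is a $PU(m)$-equivariant isomorphism
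$$\mathcal A(PU(m))\cong\mathcal A_{>E}.\tag{1}$$
The case $m=1$ occurs exactly when $n=p^k$ and $E$ is conjugate to $V=\Gamma_k/S^1$. Such an $E$ is maximal in $\mathcal A$.

Let $\mathcal J$ be $\mathcal I$ together with the conjugates of $V$ if $n=p^k$, and let $\mathcal J=\mathcal I$ otherwise.

*Step 3: $|\mathcal J|$ is mod $p$ acyclic.* Build $\mathcal A$ from $\mathcal J$ by adding the missing conjugacy classes one at a time, larger subgroups first. When the class of $E$ is added, the link of $E$ is the join
$$W=|\mathcal I(E)|*|\mathcal A_{>E}|.$$
A chain contains at most one conjugate of $E$. So the realization changes by attaching $G\times_{N_G(E)}\operatorname{cone}(W)$ along $G\times_{N_G(E)}W$. Both spaces are bundles over $G/N_G(E)$, so this attachment preserves mod $p$ homology if $W$ is mod $p$ acyclic. There are two cases.

- If the form on $E$ has a nontrivial radical $E_0$, then $F\le FE_0\ge E_0$ contracts $\mathcal I(E)$.
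- If the form is nondegenerate, then $m>1$ because $E\notin\mathcal J$. So $|\mathcal A_{>E}|$ is mod $p$ acyclic, by (1) and Lemma 3.

In either case $W$ is mod $p$ acyclic. Thus $|\mathcal J|$ has the mod $p$ homology of $|\mathcal A|$, which is mod $p$ acyclic by Lemma 3.

*Step 4: conclusion.* If $n$ is not a power of $p$, then $\mathcal L_n\simeq|\mathcal I|=|\mathcal J|$ and we are done.

If $n=p^k$, adjoin a greatest element to $\mathcal L_n$, and extend $\lambda$ by sending every conjugate of $V$ to it. This gives a $G$-map of pairs
$$(|\mathcal J|,|\mathcal I|)\longrightarrow(\operatorname{cone}(\mathcal L_n),\mathcal L_n).$$
By Steps 1 and 3 it is a mod $p$ homology isomorphism on both terms, and hence on the quotients. The link of $V$ in $\mathcal J$ is $|\mathcal I(V)|=T_k$. So the map of quotients is
$$U(n)_+\wedge_{N(\Gamma_k)}T_k^\diamond\longrightarrow\mathcal L_n^\diamond,$$
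as required. ∎

## 5. The hypothesis is needed

This section is not used in the proofs above.

On a closed manifold with a smooth action, passing to the fixed points of a torus preserves the Euler characteristic. Passing to the fixed points of a finite $p$-group preserves it mod $p$. So if $L\le Q\le K$, where $Q$ is $p$-toral with identity component $S$, then
$$d_K(L)\equiv d_K(L\cap S)=d_K(S)=d_K(1)\not\equiv0\pmod p.\tag{2}$$

**Proposition 4.** *If admissibility is replaced by $\mathrm{Tr}(G)$ alone, then the approximation theorem and both parts of Theorem C fail, even for rational coefficients.*

*Proof.* For $A\le P$, put
$$M_A(G/H)=H_0\big((G/H)^A;\mathbb Q\big).$$
This is a coMackey functor with $p$-local values: it is $H_0(-;\mathbb Q)$ applied to the geometric fixed points
$$\Phi^A\Sigma^\infty G/H_+\simeq\Sigma^\infty (G/H)^A_+ .$$
The map $e_G$ acts on it by the integer $d_G(A)$, which is nonzero by (2). So $M_A$ satisfies $\mathrm{Tr}(G)$.

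*The approximation theorem.* Take $G=P=S^1$, let $A$ have prime order $q\ne p$, and let $X=G/A$. A $p$-toral approximation $X'$ of $X$ is a free $G$-complex, so $H_0^G(X';M_A)=0$. But $H_0^G(X;M_A)=\mathbb Q$.

*Theorem C(1).* Take $G=U(2)$ and $p$ odd. The space $\mathcal L_2$ is the single orbit $\mathbb{RP}^2$, on which $G$ acts through $PU(2)=SO(3)$. The group $A=\langle\operatorname{diag}(-1,1)\rangle$ acts by a half-turn, whose fixed set is a point together with a disjoint circle. Hence
$$H_0^G(\mathcal L_2;M_A)=\mathbb Q^2,\qquad H_0^G(*;M_A)=\mathbb Q .$$

*Theorem C(2).* Take $G=U(2)$, $p=2$ and $A=\langle\operatorname{diag}(e^{2\pi i/3},1)\rangle$. Now $\mathcal L_2^A$ is a point, so $\widetilde H^G_*(\mathcal L_2^\diamond;M_A)=0$.

The group $N(\Gamma_1)/S^1$ is the octahedral group $\Sigma_4$. It permutes the three points of $T_1$ transitively, with stabilizer $D_8$ of order $8$. So the reduced cellular complex of $G_+\wedge_{N(\Gamma_1)}T_1^\diamond$ is
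$$M_A(SO(3)/D_8)\longrightarrow M_A(SO(3)/\Sigma_4).$$
Since $\Sigma_4$ contains a rotation of order $3$ and $D_8$ does not, the first group is zero and the second is not. No map can therefore induce the asserted isomorphism.

Using $H^0$ in place of $H_0$ gives the same counterexamples in cohomology. ∎

**Proposition 5.** *For a (co)Mackey functor $M$ with $p$-local values, the following are equivalent:*

1. *$\mathrm{Tr}(K)$ holds for every $K\le G$;*
2. *$M$ is admissible;*
3. *every $p$-toral approximation is an $M$-equivalence.*

*Proof.* The first statement implies the second by definition, and the second implies the third by Theorem A.

Assume the third, and apply it in degree zero to an approximation of $G/H$. One such approximation is induced from the universal $H$-space for the collection of $p$-toral subgroups of $H$. If $M$ is covariant, we find that the maps $M(G/Q)\to M(G/H)$, for $p$-toral $Q\le H$, are jointly surjective. If $M$ is contravariant, the maps $M(G/H)\to M(G/Q)$ are jointly injective.

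Fix $K\le G$. Let $\phi(t)=\prod(t-d)$, where $d$ runs over the finitely many values of $d_K$ that are prime to $p$. By formula (2) and fact (c), $\phi(e_K)$ restricts to zero over every $p$-toral $Q\le K$. It therefore annihilates $M(G/Q)$. By naturality and the previous paragraph, it annihilates $M(G/H)$ for every $H\le K$. Since $\phi(0)$ is a unit in $\mathbb Z_{(p)}$, the map $e_K$ acts invertibly on $M(G/H)$. ∎

**Remark.** Under $\mathrm{Tr}(G)$ alone, Theorem A remains true if $f^K$ is required to be an $R$-homology isomorphism for *all* $K\le P$. In the proof of Lemma 1, $\mathrm{Tr}(G)$ forces the minimal subgroup $K$ to lie in $P$. The acyclicity of $C^K$ is then a hypothesis, and the rest of the proof is unchanged.
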